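\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{On the existence and the number of linearizing Sundman transformations for second-order ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Sundman transformations connect many nonlinear oscillators with the damped harmonic oscillator. For non-autonomous equations quadratic in the first derivative, the known criterion for such a connection contains two unknown functions, which have to be found from differential equations. We give a criterion that involves only the coefficients of the equation, and we describe the set of all linearizing transformations. Apart from the modified Emden equation, a nonlinear equation has finitely many isolated linearizations and finitely many pencils of them. The former are found by algebraic operations and a quadrature, and each pencil is governed by a Riccati equation. A generic linearizable equation has exactly one linearization, which is given by explicit determinants. If some linearization yields a transcendental first integral, then either there are at most six linearizations or all of them belong to one pencil. An example shows that the bound six is attained.
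\end{abstract}

\section{Introduction}

This work is concerned with the non-autonomous equations
\begin{equation}\label{ode}
y_{zz}+f(z,y)y_z^2+g(z,y)y_z+h(z,y)=0,
\end{equation}
whose coefficients are holomorphic in a domain of $\C^2$. The family contains the forced Li\'enard, Duffing and Van der Pol oscillators. Our considerations are local, and real analytic equations are included by complexification.

One way to integrate \eqref{ode} is to map it to a linear equation by a generalized Sundman transformation
\begin{equation}\label{gst}
w=F(z,y),\qquad d\zeta=G(z,y)\,dz,\qquad F_yG\neq0.
\end{equation}
The target $w_{\zeta\zeta}=0$ was treated in \cite{Duarte,Muriel,Mustafa}. Nakpim and Meleshko \cite{Nakpim} observed that this target misses some linearizable equations, and studied
\begin{equation}\label{lin}
w_{\zeta\zeta}+\beta w_\zeta+\alpha w=0,\qquad \alpha\beta\neq0,
\end{equation}
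under the restriction $F_z=0$. Sinelshchikov \cite{S20} removed the restriction. He obtained four alternative sets of linearizability conditions and attached a first integral to each linearization. Besides $\alpha$ and $\beta$, these conditions contain two unknown functions $A(z)$, $C(z)$ and their derivatives. To apply them, one still has to decide whether an overdetermined system of nonlinear differential equations has a solution.

Later work dealt with invariant curves \cite{S21}, with autonomous polynomial Li\'enard equations \cite{Demina}, and with wider classes of transformations for equations cubic in $y_z$ \cite{S23,GS}. As far as we know, the criterion of \cite{S20} is still the only one for the full problem \eqref{ode}--\eqref{lin}, and the set of solutions of this problem has not been described. The closest finiteness results concern a different object, namely first integrals that are fractional-linear in the velocity \cite{FL,AA,Kruglikov}.

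Here we remove the unknown functions and parameters from the criterion (Theorem~\ref{t1}), and in the generic case we find the transformation by linear algebra (Theorem~\ref{t2}). Our main result, Theorem~\ref{t3}, describes all linearizations of a given equation and gives a sharp bound for their number when the first integral is transcendental. These statements are proved in Section~2. The examples of Section~3 show that the alternatives in Theorem~\ref{t3} do occur, and Section~4 indicates what remains open.

\section{Linearizability conditions and the set of linearizations}

Rescaling $\zeta$, we take $\beta=1$ in \eqref{lin}, so that the only parameter is $\kappa=\alpha/\beta^2\neq0$. A \emph{linearization} is a triple $(\kappa,F,G)$ that maps \eqref{ode} to $w_{\zeta\zeta}+w_\zeta+\kappa w=0$, with $F$ taken up to a constant factor. The value of $\kappa$ is not prescribed. We write $x=y_z$ and
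\[
D=\partial_z+x\partial_y-(fx^2+gx+h)\partial_x .
\]
We begin with a version of the reduction of \cite{S20} that does not require $f=0$.

\begin{proposition}\label{p1}
Linearizations correspond bijectively to solutions of
\begin{equation}\label{sys}
\begin{gathered}
M_y=G-fM,\qquad M_z=aM+(p-M)G,\\
p_y=a+g-fp,\qquad p_z=h+ap-\kappa MG,\qquad a_y=-f_z,
\end{gathered}
\end{equation}
with constant $\kappa$ and $\kappa MG\not\equiv0$. The correspondence is
\begin{equation}\label{FG}
M=\frac{GF}{F_y},\qquad p=M+\frac{F_z}{F_y},\qquad F=M\exp\int(f\,dy-a\,dz).
\end{equation}
\end{proposition}
\textit{Proof.}
Define $M,p$ by \eqref{FG}, and put $a=p_y+fp-g$ and $X=x+p$. Then $w_\zeta/w=X/M-1$, so the linear equation is equivalent to
\[
M\,DX-X\,DM=-G(X^2-MX+\kappa M^2).
\]
Here $DX=-fX^2+(a+fp)X-(h-p_z+ap)$ and $DM=M_yX+M_z-pM_y$. The coefficients of $X^2,X,1$ give the equations for $M_y,M_z,p_z$. By these equations, the relation $dF/F=(G/M)(dy+(p-M)dz)$ becomes $d\ln(F/M)=f\,dy-a\,dz$. It can be solved for $F$ exactly when $a_y=-f_z$. $\Box$

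\medskip
By a linearization \emph{on} a connected open set we mean such a solution of \eqref{sys} that is holomorphic there. Equation \eqref{ode} is \emph{linearizable} if it has a linearization on some open set.

System \eqref{sys} closes once the unknown $n=G_y$ is added. Put
\[
\begin{gathered}
b=h_y+fh-g_z,\qquad P=g_y-2f_z,\qquad B=b_y+f_{zz}-gf_z,\\
\Lambda=\frac{B+aP}{\kappa},\qquad e=\frac{\Lambda-3Gn}{M}.
\end{gathered}
\]
Equating the mixed derivatives of $M$, $p$, $a$ and $G$ in turn, we obtain
\begin{equation}\label{prol}
\begin{gathered}
G_y=n,\qquad G_z=(2a+g-G)G+(p-M)n,\\
a_z=b+a(a+g)-\kappa(G^2+Mn),\\
n_y=e+fn,\qquad n_z=PG+(3a+2g-3G)n+(p-M)e .
\end{gathered}
\end{equation}
The remaining equality $n_{yz}=n_{zy}$ reads
\[
e_z=(P_y-fP)G+3(P-n)n+(4a+3g-4G)e+(p-M)(e_y-2fe).
\]
We multiply it by $M$ and eliminate $e_z,e_y$ by differentiating $Me+3Gn=\Lambda$. The result is $\mathcal R=0$, where
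\begin{equation}\label{R}
\begin{split}
\mathcal R={}&\Lambda_z-(p-M)(\Lambda_y-f\Lambda)-(5a+3g-4G)\Lambda\\
&-MG(P_y-fP)-3G^2P+3Mn(n-P),
\end{split}
\end{equation}
and $a_y,a_z$ are substituted from \eqref{sys}, \eqref{prol}.

Let $\K$ be the field generated over $\C$ by $f,g,h$ and their derivatives. Treat the six unknowns as indeterminates and form the ring
\[
\mathcal A=\K[\kappa^{\pm1},M^{\pm1},G^{\pm1},p,a,n].
\]
Formulas \eqref{sys}, \eqref{prol} and $\kappa_z=\kappa_y=0$ define derivations $\delta_z,\delta_y$ of $\mathcal A$. By construction, $[\delta_z,\delta_y]$ annihilates $\K,\kappa,M,G,p,a$ and sends $n$ to $\mathcal R/M$. Following a standard device of differential algebra \cite{Ritt}, we define the ideals
\begin{equation}\label{J}
J_0=\sqrt{(\mathcal R)},\qquad J_{i+1}=\sqrt{(J_i,\ \delta_zJ_i,\ \delta_yJ_i)} .
\end{equation}
They are computed from $f,g,h$ by differentiations and algebraic operations.

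\begin{theorem}\label{t1}
Equation \eqref{ode} is linearizable if and only if $1\notin J_6$. Every linearization satisfies the algebraic equations $J_6=0$.
\end{theorem}
\textit{Proof.}
A linearization annihilates $\mathcal R$, and hence every $J_i$. For the converse, call a prime ideal invariant if both derivations preserve it. An invariant prime that contains $J_i$ contains $J_{i+1}$.

Conversely, a minimal prime $\mathfrak p$ of $J_i$ that contains $J_{i+1}$ is invariant. Indeed, take $\psi\notin\mathfrak p$ lying in all other minimal primes of $J_i$. For $\phi\in\mathfrak p$ we have $\phi\psi\in J_i$, so $\delta(\phi\psi)\in\mathfrak p$ and $\delta\phi\in\mathfrak p$ for $\delta=\delta_z,\delta_y$.

It follows that each non-invariant minimal prime of $J_{i+1}$ strictly contains a non-invariant minimal prime of $J_i$. The coefficient of $n^2$ in $\mathcal R$ is $3M$, so $J_0$ has dimension at most five. Hence all minimal primes of $J_6$ are invariant.

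Let $\mathfrak p$ be one of them, of dimension $d$. Choose among the six variables a transcendence basis $\xi_1,\dots,\xi_d$ of $\mathcal A/\mathfrak p$ over $\K$. The other variables are algebraic functions of these, and we choose a holomorphic branch on an open subset of the $(z,y,\xi)$-space. There $\delta_z,\delta_y$ are vector fields that project to $\partial_z,\partial_y$. They commute because $\mathcal R\in\mathfrak p$. By the Frobenius theorem their integral surfaces form a holomorphic $d$-parameter family of linearizations. $\Box$

\medskip
The substitution $Y=\int\exp(\int f\,dy)\,dy$ brings \eqref{ode} to the canonical form $f=0$ \cite{S20}. It preserves $\kappa,F,G$ and acts on $M,p,a,n$ by affine maps. From now on we work in this form, and we call \eqref{ode} \emph{nonlinear} if its canonical form is nonlinear. We have $G=M_y$, $a=a(z)$ and
\begin{equation}\label{can}
p_y=g+a,\qquad \kappa MM_y=h-p_z+ap,\qquad M_z=aM+(p-M)M_y .
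\end{equation}
Let $\Pol_j$ denote the polynomials in $y$ of degree at most $j$ with coefficients meromorphic in $z$. If $M\in\Pol_1$, then \eqref{can} gives $p\in\Pol_1$ and $g_y=h_{yy}=0$. Thus $n=M_{yy}\not\equiv0$ for every linearization of a nonlinear equation.

In most cases the ideals \eqref{J} need not be computed. Introduce primitives with respect to $y$ by
\[
\begin{gathered}
m_y=g,\qquad \mu_y=m,\qquad H_y=h-m_z,\\
K_{0,y}=mH_y-H_z,\qquad K_{1,y}=m^2+yH_y+2H-\mu_z .
\end{gathered}
\]
For a linearization we have $p=m+ay+C(z)$. Put $E=\kappa M^2/2$ and $S=\kappa M^3/3$. The last two equations of \eqref{can} become
\begin{equation}\label{ESy}
E_y=h-p_z+ap,\qquad S_y=ME_y=pE_y+2aE-E_z .
\end{equation}
Both can be integrated in $y$, and we find
\begin{equation}\label{cusp}
\begin{gathered}
E\in H+a\mu+\Pol_2,\\
S\in K_0+aK_1+CH+\big((2a^2-a_z)y+2aC-C_z\big)\mu+\Pol_3,\\
S^2-\frac{8}{9\kappa}E^3=0 .
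\end{gathered}
\end{equation}
Give $y,\mu,H,K_0,K_1$ the weights $1,2,2,3,3$. There are $49$ monomials of weight at most six: $30$, $16$ and $3$ of them have degree $0$, $1$ and $2$ in $(K_0,K_1)$. Let $\mathcal W$ be their Wronskian matrix with respect to $y$.

\begin{theorem}\label{t2}
If \eqref{ode} is linearizable, then $\det\mathcal W\equiv0$. If $\mathcal W$ has generic rank $48$, then there is at most one linearization, and it is found as follows. Let $\Omega(y,\mu,H,K_0,K_1)$ be the polynomial whose coefficient vector spans $\ker\mathcal W$, scaled so that $K_0^2$ has coefficient one. With subscripts denoting formal derivatives of polynomials, put $S=\Omega_{K_0}/2$, $\Theta=S^2-\Omega$ and
\begin{equation}\label{cramer}
\kappa=\frac{16}{3\Theta_{HHH}},\qquad M=\frac{3S\,\Theta_{HHH}}{2\Theta_{HH}},\qquad a=S_{K_1},\qquad p=m+ay+S_H .
\end{equation}
The equation is linearizable if and only if these expressions are defined, $\kappa$ is constant, $M_y\not\equiv0$ and \eqref{can} holds. The rank equals $48$ for a generic linearizable equation.
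\end{theorem}
\textit{Proof.}
The kernel of $\mathcal W$ is spanned by the linear relations between the monomials with coefficients depending only on $z$. Each linearization gives such a relation, namely \eqref{cusp}. If the rank is $48$, this relation is $\Omega$. Then $\Theta=8E^3/(9\kappa)$, and \eqref{cramer} follows from $M=3S/(2E)$. Sufficiency is Proposition~\ref{p1}.

All linearizable equations are obtained by choosing $\kappa$, $a(z)$, $M(z,y)$ freely and solving \eqref{can} for $p,g,h$. Rank $48$ means that some minor does not vanish, which is an open algebraic condition on a finite jet of these data. So one example suffices. Take $a=0$, $m=p=M+M_z/M_y$, $H=\kappa M^2/2$ and $K_0=\kappa M^3/3$. On a line $z=z_0$, the choice of $M$, $M_z$, $M_{zz}$ lets us prescribe $H$, $\mu$, $K_1$ in turn. Choose them so that $y,H,\mu,K_1$ are algebraically independent. Every polynomial relation is then divisible by the irreducible polynomial $9\kappa K_0^2-8H^3$, so the rank is $48$. $\Box$

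\begin{remark}
Another choice of primitives adds terms of lower weight to $\mu,H,K_0,K_1$ and preserves the span of the monomials. We may therefore let all primitives vanish on the line $y=y_0$ on which $\mathcal W$ is evaluated. Its entries are then polynomials in $y_0$ and the derivatives of $g,h$, so no integration is needed.
\end{remark}

\begin{corollary}\label{c1}
Let $f=0$ and let $g,h$ be polynomials in $y$. Then \eqref{ode} is linearizable if and only if a change $Z=Z(z)$, $Y=\rho_1(z)y+\rho_0(z)$ brings it to the autonomous Chiellini \cite{Chiellini} form
\begin{equation}\label{chi}
Y_{ZZ}+\Phi'(Y)Y_Z+\kappa\Phi(Y)\Phi'(Y)=0
\end{equation}
with a non-constant polynomial $\Phi$ and $\kappa\neq0$.
\end{corollary}
\textit{Proof.}
By \eqref{cusp}, $M^2$ and $M^3$ are polynomials in $y$, hence so is $M$. Comparing degrees in the last equation of \eqref{can} gives $p-M\in\Pol_1$. The function $F$ is a first integral of the linear equation $y_z=M-p$. Hence $F=\Phi(Y)$ with $Y$ as stated and $\deg\Phi=\deg M$. Then $d\zeta=\Phi'(Y)\,dZ$, where $dZ=\rho_1\exp(\int a\,dz)\,dz$. This transformation maps \eqref{lin} to \eqref{chi}, which also proves the converse. $\Box$

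\medskip
In particular, the forced Duffing and Van der Pol equations in Examples 1--3 of \cite{S20} are point equivalent to \eqref{chi}.

We turn to equations with several linearizations. Two linearizations belong to the same \emph{class} if they have the same $\kappa$ and $n$. We call \eqref{ode} \emph{exceptional} if a local change $Z=Z(z)$, $Y=Y(z,y)$ brings it to the modified Emden equation
\begin{equation}\label{mee}
y_{zz}+3yy_z+y^3=0 .
\end{equation}

\begin{proposition}\label{p2}
Let \eqref{ode} be nonlinear and not exceptional. If the class of $(\kappa,M,p)$ has another member, then the class lies in a one-parameter family of linearizations
\begin{equation}\label{pencil}
(\kappa,\ M+\phi v,\ p+\theta\phi v),\qquad \phi=\phi(z),\qquad \phi_z=(2\theta-1)v_y\,\phi(\phi-1),
\end{equation}
where $v\in\Pol_1$, $v_y\neq0$ and $\theta(1-\theta)=\kappa$. We call such a family a pencil.
\end{proposition}
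\textit{Proof.}
Another member has the form $(\kappa,M+v,p+r)$ with $v,r\in\Pol_1$. Subtracting the two copies of \eqref{can} gives
\begin{equation}\label{diff}
\begin{gathered}
\kappa(vM)_y+\kappa vv_y=-r_z+(a+r_y)r+r_yp,\\
v_z=(a+r_y)v+((r-v)M)_y+(p+r-v)v_y .
\end{gathered}
\end{equation}
If $v_y=r_y=0$, the first equation forces $v=0$, because $M_{yy}\neq0$, and then the second forces $r=0$. Thus $(v_y,r_y)\neq(0,0)$. Modulo $\Pol_1$ we have
\begin{equation}\label{mod}
\kappa(vM)_y\equiv r_yp,\qquad ((v-r)M)_y\equiv v_yp ,
\end{equation}
so $p\equiv(\ell M)_y$ for some $\ell\in\Pol_1$.

We claim that the map $\ell\mapsto(\ell M)_y \bmod\Pol_1$ is injective on $\Pol_1$. Otherwise $M$ is a quotient of an element of $\Pol_2$ by an element of $\Pol_1$, and there are two possibilities.

Suppose that $M$ has a simple pole. Since $p$ has no residue, $p-M$ has a pole too. Then $(p-M)M_y$ has a pole of order at least three, while the pole of $M_z-aM$ has order at most two. This contradicts \eqref{can}.

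Suppose that $M$ is quadratic. Then $p\in\Pol_2$, and $p-M\in\Pol_1$ by \eqref{can}. The coefficients of $y^2$ in \eqref{mod} give $3\kappa v_y=r_y$ and $3(v_y-r_y)=v_y$, so $\kappa=2/9$. The proof of Corollary~\ref{c1} and an affine change of $Y$ reduce the equation to $y_{zz}+3yy_z+y^3-\gamma^2y=0$ with constant $\gamma$. If $\gamma\neq0$, the change $Z=\exp(\gamma z)$, $y=\gamma(ZY-1)$ removes the last term. So the equation is exceptional, and the claim is proved.

Hence $\ell$ is determined by $(M,p)$, and \eqref{mod} gives $\kappa v=r_y\ell$ and $v-r=v_y\ell$. With $\theta=1-\ell_y$ we obtain $r_y=\theta v_y$, so $v_y\neq0$, and then
\[
\theta(1-\theta)=\kappa,\qquad v=\frac{v_y\,\ell}{1-\theta},\qquad r=\theta v .
\]
Both equations \eqref{diff} now reduce to $v_z=av+pv_y-(1-\theta)(vM)_y+(2\theta-1)vv_y$. Any further member corresponds to a multiple $\phi(z)v$, which solves this equation exactly when $\phi$ satisfies \eqref{pencil}. $\Box$

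\medskip
To compare different classes we use first integrals. Call $q(z,y)$ an \emph{invariant slope} if $q_z+q(q_y+g)+h=0$, that is, if $D(x-q)=-(q_y+g)(x-q)$. Put
\[
\nu(q)=(q_y+g)_y,\qquad \nu(\infty)=0,
\]
and extend $\nu$ linearly to divisors on the $x$-line. Up to sign, $\nu$ is the exterior derivative of the cofactor, a quantity also used in \cite{Kruglikov}. If $p_y=g+a$, $\theta$ is constant and $q=\theta M-p$, then $q_y+g=\theta M_y-a$ and
\begin{equation}\label{euler}
\begin{split}
q_z+q(q_y+g)+h={}&[h-p_z+ap-\kappa MM_y]+\theta[M_z-aM-(p-M)M_y]\\
&+(\theta^2-\theta+\kappa)MM_y .
\end{split}
\end{equation}
So a linearization gives the invariant slopes $q_i=\theta_iM-p$, where $\theta_1,\theta_2$ are the roots of $\theta^2-\theta+\kappa$, and $\nu(q_i)=\theta_in$. With $A=\exp\int a\,dz$, the first integral found in \cite{S20} can be written as
\begin{equation}\label{I}
\begin{aligned}
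I&=A^{-1}(x-q_1)^{\sigma_1}(x-q_2)^{\sigma_2},\quad \sigma_i=\frac{1-\theta_i}{1-2\theta_i}, &&\kappa\neq1/4,\\
I&=A^{-1}(x-q_1)\exp\frac{M}{2(x-q_1)}, &&\kappa=1/4 .
\end{aligned}
\end{equation}
We call the linearization \emph{resonant} if $\sqrt{1-4\kappa}\in\Q\setminus\{0\}$. In that case a power of $I$ is rational in $x$. Otherwise $I$ is transcendental in $x$.

The form $\eta=d\ln I$ is closed, rational in $x$, and annihilates $D$. It has a simple pole with residue $-1$ at $x=\infty$. Its finite poles are either two simple poles with \emph{distinct} residues $\sigma_1,\sigma_2\notin\{0,1\}$, or one double pole with residue $1$.

\begin{proposition}\label{p3}
Distinct linearizations have functionally independent first integrals \eqref{I}.
\end{proposition}
\textit{Proof.}
At $x=\infty$ we have $I=A^{-1}(x+p+E/x+O(x^{-2}))$. If $dI\wedge d\tilde I=0$, then after rescaling $\tilde I=I+c_0+c_1/I+\dots$ with constant $c_j$. Hence $\tilde A=A$, $\tilde p=p+c_0A$ and $\tilde E=E+c_1A^2$. By \eqref{ESy}, $p-M=(E_z-2aE)/E_y$, so $\tilde M=M+c_0A$. Therefore $\tilde\kappa(M+c_0A)^2=\kappa M^2+2c_1A^2$. Since $M_y\neq0$, we get $\tilde\kappa=\kappa$ and $c_0=0$. $\Box$

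\medskip
We may thus identify a linearization with its form $\eta$. Let $U$ be a small ball in the $(z,y)$-plane, and let $\F$ be the field of first integrals that are rational in $x$ with coefficients meromorphic in $U$. We need two known results.
\begin{itemize}
\item If $U$ is small enough, the integral curves of $D$ in $U\times\mathbb P^1$ form a smooth connected complex surface. Each line $\{(z,y)\}\times\mathbb P^1$ embeds in it as a curve of self-intersection one (LeBrun \cite{LeBrun}; see \cite[Section 2]{FL}).
\item If a smooth connected complex surface contains a smooth rational curve of positive self-intersection, then its field of meromorphic functions is $\C$ or a field of rational functions in one or two variables (Lvovski \cite{Lvovski}).
\end{itemize}
Consequently $\F$ is $\C$, $\C(T)$ or $\C(T_1,T_2)$. In the last case we write $T=(T_1,T_2)$, and we have $dT_1\wedge dT_2\neq0$. Indeed, otherwise $T_2$ is locally a function of $T_1$. A non-constant first integral depends on $x$, so restriction to an $x$-line would show that this function is algebraic.

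We take zeros and poles in $x$ in the algebraic closure of the field of meromorphic functions on $U$. Logarithmic differentiation shows that $R=\rho\prod(x-q_j)^{c_j}$, with distinct $q_j$ and nonzero integers $c_j$, is a first integral exactly when all $q_j$ are invariant slopes, $\rho_y=0$ and $\rho_z/\rho=\sum c_j(q_{j,y}+g)$. Hence
\begin{equation}\label{abel}
\nu(\operatorname{div}R)=0\qquad\text{for all nonzero }R\in\F .
\end{equation}
Conversely, every integer relation $\sum c_j\nu(q_j)=0$ between invariant slopes holomorphic in $U$ gives such an element of $\F$.

Closed forms that annihilate $D$ are invariant under its flow. So if one of them is expressed through pointwise independent ones, the coefficients lie in $\F$. This gives the following alternatives for the forms $\eta$ of the linearizations on $U$.
\begin{enumerate}
\item[(a)] If $\F=\C$, they span a space of dimension at most two over $\C$.
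\item[(b)] If $\F=\C(T)$, then $\eta=c\eta_0+T^*\omega$ with a rational form $\omega$ on $\C$. Here $\eta_0$ is any fixed linearization with $\eta_0\wedge dT\neq0$, and the first term is omitted if there is none. The coefficient $c\in\F$ is constant, since $d\eta=0$ gives $dc\wedge\eta_0=0$.
\item[(c)] If $\F=\C(T_1,T_2)$, then $\eta=T^*\omega$ with a closed rational form $\omega$ on $\C^2$.
\end{enumerate}

\begin{proposition}\label{p4}
A nonlinear equation has at most countably many classes of linearizations on $U$.
\end{proposition}
\textit{Proof.}
We define a finite set $\mathcal E$ of points of the $x$-line. In case (a) it consists of the poles of all the forms $\eta$. In cases (b) and (c) it consists of $\infty$, the poles of $T$ and of $\eta_0$ (if present), and the zeros of one nonzero coefficient of $dT$ or $dT_1\wedge dT_2$, respectively. For $q\notin\mathcal E$ the map $T$ is then a submersion at generic points of the surface $x=q$.

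Suppose that a pole $q_i$ of $\eta$ is not in $\mathcal E$. Then it is a zero of $R(T)$, where $R$ is an irreducible polynomial defining a polar component of $\omega$. By the submersion property, every zero of $R(T)$ outside $\mathcal E$ is simple and is a pole of $\eta$. The residue there equals the residue of $\omega$ along $R=0$, which is constant because $\omega$ is closed. Distinct finite poles of $\eta$ have distinct residues, so $q_i$ is the only such zero. By \eqref{abel}, $\nu(q_i)$ is an integer combination of the elements of $\nu(\mathcal E)$.

Thus $\nu(q_1)$ and $\nu(q_2)$ always lie in one countable group. They determine $n=\nu(q_1)+\nu(q_2)$ and $\kappa=\nu(q_1)\nu(q_2)/n^2$. $\Box$

\medskip
We can now state the main result.

\begin{theorem}\label{t3}
Let \eqref{ode} be nonlinear and not exceptional.
\begin{enumerate}
\item Over the algebraic closure of $\K$, the variety $J_6=0$ is a finite union of points and straight lines. Each isolated point is a linearization. On each line, \eqref{sys} and \eqref{prol} reduce to a Riccati equation for $G$, whose solutions form a pencil. There are no other linearizations.
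\item If there is a nonresonant linearization on a connected open set, then either there are at most six linearizations on this set, counted over all values of $\kappa$, or all of them belong to one pencil. The bound six is attained.
\end{enumerate}
\end{theorem}
\textit{Proof.}
1. Take a minimal prime of $J_6$ of dimension $d$ and the family constructed from it in Theorem~\ref{t1}. At a fixed point $(z,y)$, the values of $\kappa$ and $n$ are holomorphic in the parameters. By Proposition~\ref{p4} they take countably many values, so the family lies in one class. By Proposition~\ref{p2}, the values of the six variables at $(z,y)$ lie on a straight line on which $G$ is a coordinate. Hence $d\le1$.

If $d=0$, all six variables are algebraic over $\K$. If $d=1$, then $\kappa,n$ do not depend on $G$, while $M,p,a$ are affine in $G$. The coefficients are algebraic over $\K(G)$ and independent of $G$, so they are algebraic over $\K$. The right-hand side of the equation for $G_z$ in \eqref{prol} is then at most quadratic in $G$. By Theorem~\ref{t1}, every linearization lies on one of these components.

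2. We may pass to a small ball $U$. By Proposition~\ref{p2}, it suffices to show that there are at most six linearizations or only one class. Let $\operatorname{res}\eta$ be the residue divisor of a form on the $x$-line, and put
\[
N(\eta)=\{\nu(\pi(\operatorname{res}\eta)):\ \pi\colon\C\to\Q\ \text{is $\Q$-linear}\},
\]
where $\pi$ acts on the coefficients of the divisor. For a resonant linearization $N(\eta)=0$, since $\sigma_1\theta_1+\sigma_2\theta_2=0$. For $\kappa=1/4$ we have $N(\eta)=\Q n$. In the remaining cases both pairs $\sigma_1,\sigma_2$ and $\theta_1,\theta_2$ are linearly independent over $\Q$, so $N(\eta)=\Q\nu(q_1)+\Q\nu(q_2)$ has dimension two.

A closed rational form on $\C$ or $\C^2$ can be written as $dR_0+\sum c_j\,dR_j/R_j$ with rational $R_j$ and constant $c_j$. Hence $\operatorname{res}T^*\omega=\sum c_j\operatorname{div}R_j(T)$, and \eqref{abel} gives
\begin{equation}\label{N}
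N(T^*\omega)=0,\qquad N(c\eta_0+T^*\omega)=N(\eta_0)\quad\text{for }c\neq0 .
\end{equation}
Therefore case (c) is impossible, and in case (b) we can take the given nonresonant linearization as $\eta_0$. We shall use the following observation.

$(*)$ \emph{If $\F$ has no element of degree one in $x$, then $\nu$ is injective on the set of poles of all linearizations, including $\infty$, and a linearization is determined by its finite poles.}

The first assertion follows from the converse of \eqref{abel}. Two simple poles determine $n$ and $\theta_i$ through $\nu(q_i)=\theta_in$, and then they determine $M$ and $p$. If two distinct linearizations share a double pole, then $\ln(I/\tilde I)$ is an element of $\F$ of degree one. This proves $(*)$.

\emph{The case $\F=\C$.} Let $\eta_0\neq\eta_1$ be two linearizations. By (a) and the residue at $\infty$, any other one equals $(1-t)\eta_0+t\eta_1$ with $t\neq0,1$. By $(*)$, the polar divisors of $\eta_0$ and $\eta_1$ differ. So the combination has at least three finite poles, counted with multiplicity, unless a common simple pole cancels. This happens for at most one $t$, and there are at most three linearizations.

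From now on $\F=\C(T)$, and $k$ is the degree of $T$ in $x$. By \eqref{abel}, $\nu$ takes the same value $\nu_*$ on all fibres $T=\mathrm{const}$, counted with multiplicities. A pole of $\omega$ of order $j$ gives a pole of $T^*\omega$ at every point of its fibre. At a point of multiplicity $\epsilon$ this pole has order $\epsilon(j-1)+1$.

\emph{The case $k=1$.} Let $\eta\neq\eta_0$. The form $T^*\omega=\eta-c\eta_0$ is nonzero and has at most a simple pole at $\infty$, so it has a finite pole. This is a pole of $\eta$ or $\eta_0$, whence $\nu_*\neq0$. Then $\infty$ is not a fibre, and so $c=1$. Thus $\eta$ and $\eta_0$ have the same principal parts wherever $\nu\neq\nu_*$.

If one of them has a finite pole $q$ with $\nu(q)\neq\nu_*$, then the common residue at $q$ determines $\theta$, and hence $\kappa$ and $n=\nu(q)/\theta$, for both. Otherwise both have $\kappa=1/4$ and $n=2\nu_*$. So there is only one class.

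\emph{The case $k\ge2$.} Now $(*)$ applies. By \eqref{N}, the resonant linearizations are those with $c=0$, and by Proposition~\ref{p3} there is at most one of them. All the others have the same space $N(\eta)$.

Suppose that $\dim N(\eta_0)=1$, and let $\eta\neq\eta_0$ be nonresonant. Then $T^*\omega$ has exactly two multiple poles, namely the double poles $q_0$ of $\eta_0$ and $q$ of $\eta$. The fibre through $q_0$ must consist of simple points taken from $\{q_0,q\}$. Since $k\ge2$, it equals $\{q_0,q\}$. This determines $q$ and hence $\eta$, so there are at most three linearizations.

Suppose that $\dim N(\eta_0)=2$, and take any $l\ge3$ distinct finite poles of nonresonant linearizations. Their values of $\nu$ satisfy at least $l-2$ independent integer relations. These give $l-2$ elements of $\C(T)$ with independent divisors supported in the $l$ poles and $\infty$. Hence these $l+1$ points contain at least $l-1$ complete fibres. A fibre consisting of one point $q$ has $k\nu(q)=\nu_*$, so by $(*)$ there is at most one such fibre among the poles. Therefore
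\[
l+1\ge2(l-1)-1,\qquad\text{that is,}\qquad l\le4 .
\]
If the nonresonant linearizations have at most three finite poles in total, then there are at most $\binom32+1=4$ linearizations.

If they have four, then these poles and $\infty$ form three fibres with $1$, $2$ and $2$ points. The three poles of a resonant linearization are a union of fibres, so they consist of the same one-point fibre and a two-point fibre. If the latter were a fourth fibre, the Riemann--Hurwitz formula would give $(k-1)+3(k-2)\le2k-2$, so $k=2$. Its two points would then be finite poles with equal residues, which is impossible. Hence every linearization has its finite poles among the same four points, and there are at most $\binom42=6$ linearizations. Sharpness is shown in Example~2 below. $\Box$

\begin{corollary}
A nonlinear equation \eqref{ode} can have a two-parameter family of linearizations only if it is exceptional. For all other nonlinear equations, each linearizing transformation is obtained from $f,g,h$ by differentiations, algebraic operations, at most one Riccati equation and the quadrature \eqref{FG}.
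\end{corollary}

\section{Examples}

The results of Section~2 give the following procedure. First, find the rank of $\mathcal W$. If it is $49$, the equation is not linearizable, and if it is $48$, only the candidate \eqref{cramer} has to be tested. Second, if the rank is smaller, compute $J_6$ and its components. Third, recover $F$ from \eqref{FG}. Relation \eqref{cusp} often settles the question directly, as in our first example.

\textbf{Example 1.} Consider the forced pendulum
\[
y_{zz}+g(z)y_z+h_1(z)\sin y+h_0(z)=0,\qquad h_1\neq0 .
\]
Here $E\in-h_1\cos y+\Pol_2$, while $S$ is a combination of $1,\sin y,\cos y$ with coefficients polynomial in $y$. The exponential $\exp(3iy)$ occurs in $E^3$ but not in $S^2$. By \eqref{cusp}, the equation is not linearizable for any choice of $g,h_0,h_1$.

\textbf{Example 2.} Let $s\in\C\setminus\Q$, $t=\sqrt y$ and $u=1+\sqrt y$, and consider
\begin{equation}\label{six}
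y_{zz}+\frac{3u}{t}\,y_z+\frac{2u(u^2-s^2)}{t}=0 .
\end{equation}
It has four invariant slopes:
\[
\begin{array}{c|cccc}
q&-2(u^2-s^2)&-(u^2-s^2)&-2u(u-s)&-2u(u+s)\\ \hline
q_y+g&u/t&2u/t&(u+s)/t&(u-s)/t\\
c&1&2&1+s&1-s
\end{array}
\]
In each column $q(q_y+g)=-h$ and $\nu(q)=c\,(1/t)_y$. For any two columns $i,j$ put
\[
\theta_i=\frac{c_i}{c_i+c_j},\quad \theta_j=1-\theta_i,\quad \kappa=\theta_i\theta_j,\quad M=\frac{q_i-q_j}{\theta_i-\theta_j},\quad p=\theta_iM-q_i .
\]
Then $p_{yy}=g_y$, so $a=p_y-g$ does not depend on $y$. Expression \eqref{euler} vanishes for both roots $\theta_i\neq\theta_j$, so both of its brackets vanish. We obtain six linearizations, with
\[
\kappa=\frac29,\qquad \frac{1-s^2}{4},\qquad \frac{1\pm s}{(2\pm s)^2},\qquad \frac{2(1\pm s)}{(3\pm s)^2}.
\]
The second one is $F=(1+\sqrt y)\exp z$, $G=2/\sqrt y$, and it is nonresonant. The six functions $n=(c_i+c_j)(1/t)_y$ are distinct, so the linearizations lie in different classes. Equation \eqref{six} is not exceptional, because a change $Z(z)$, $Y(z,y)$ that preserves $f=0$ is affine in $y$. By Theorem~\ref{t3} it has exactly six linearizations.

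The first of them is the classical Chiellini transformation, so the integrability of \eqref{six} itself is not new. The example shows that the bound is sharp and that $\alpha/\beta^2$ is not determined by the equation.

\textbf{Example 3.} Take the well-known generalized modified Emden equation
\[
y_{zz}+(s+1)y^{s-1}y_z+y^{2s-1}=0,\qquad s\neq0,\pm1,
\]
and put $\theta=s/(s+1)$. Substitution in \eqref{can} shows that it has the pencil
\[
\kappa=\frac{s}{(s+1)^2},\quad M=\frac{y^s}{\theta}+\tau y,\quad p=\frac{y^s}{\theta}+\theta\tau y,\quad \tau_z=(2\theta-1)\tau^2 .
\]
For $s\notin\Q$ the pencil is nonresonant, so by Theorem~\ref{t3} it contains all linearizations.

For $s=2$ we get \eqref{mee}. Let $\chi(z)\neq0$ be any polynomial of degree at most two. Equations \eqref{diff} with $M=p=3y^2/2$, $a=0$, $\kappa=2/9$ are satisfied by $v=3(\chi_{zz}-\chi_zy)/\chi$ and $r=2v/3$. This gives
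\[
F=\chi^2y^2-2\chi\chi_zy+2\chi\chi_{zz},\qquad G=3\Big(y-\frac{\chi_z}{\chi}\Big).
\]
Since $\chi$ matters only up to a factor, this is a two-parameter family. So the exceptional equation does have to be excluded from Theorem~\ref{t3}.

\section{Conclusion}

We have reduced the linearization problem for \eqref{ode} under generalized Sundman transformations to algebraic conditions on the coefficients. For a generic linearizable equation the transformation is unique and explicit. For every nonlinear equation not equivalent to \eqref{mee}, the linearizations form finitely many points and pencils. When one of them has a transcendental first integral, there are at most six or they lie in a single pencil.

We have not proved the bound six for equations all of whose linearizations are resonant. For them only the first part of Theorem~\ref{t3} applies. By Proposition~\ref{p3}, such an equation with more than one linearization has two independent first integrals rational in $y_z$. The corresponding problem for general equations cubic in $y_z$, raised in \cite{GS}, is not treated here.

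\end{document}
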